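\documentclass[12pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\free}[1]{\mathcal{F}(#1)}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\IP}{\mathcal{IP}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Prob}{\operatorname{Prob}}

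\begin{document}

\title{Chaos, recurrence and Lipschitz-free operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Devaney chaos, Furstenberg families, Lipschitz-free spaces, uniform recurrence, Linear Dynamics}
\subjclass[2020]{47A16; 46B20; 37B20}

\begin{abstract}
We use Lipschitz-free linearizations to examine what the return sets of an operator reveal about its periodic vectors. Bonilla and Grosse-Erdmann asked whether Devaney chaos coincides with $\A$-hypercyclicity for some Furstenberg family $\A$, and Cardeccia and Muro found such a family for reflexive spaces. We answer the question in the negative: no family works on any separable complex Banach space that contains $c_0$ or a complemented copy of $\ell^1$. Consequently, a space with an unconditional basis admits such a family if and only if it is reflexive. We also construct mixing operators on $\ell^1$ that separate uniform recurrence, $\IP^*$-recurrence and $\Delta^*$-recurrence, which answers a question of Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez and Peris.
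\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many properties of a linear dynamical system are defined by the size of the sets of times at which an orbit visits open sets. If all these sets belong to a family $\A$, one speaks of $\A$-hypercyclicity; frequent and reiterative hypercyclicity are the best known instances. Devaney chaos is defined in another way, by asking for a dense orbit and a dense set of periodic vectors. Menet \cite{Me} proved that chaotic operators are reiteratively hypercyclic but need not be frequently hypercyclic. Bonilla and Grosse-Erdmann \cite{BGE} then raised the following question.

\begin{quote}
\emph{Is there a Furstenberg family $\A$ such that an operator is $\A$-hypercyclic if and only if it is chaotic?}
\end{quote}

The closest earlier work is due to Cardeccia and Muro \cite{CM}. They considered the family $\mathcal{AP}_b$ of sets containing arbitrarily long arithmetic progressions of bounded difference, and showed that it characterizes chaos for adjoint operators, hence on reflexive spaces. They also showed that this particular family fails for a weighted shift on $c_0$. As far as we know, it has remained open whether some other family works for all operators.

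We prove that none does. On every separable complex Banach space containing $c_0$ or a complemented copy of $\ell^1$ there are two operators, one chaotic and one not, such that the second is $\A$-hypercyclic whenever the first one is, \emph{whatever the family $\A$} (Theorem~\ref{thm:main}). For spaces with an unconditional basis, the theorem of Cardeccia and Muro is therefore the best possible one (Corollary~\ref{cor:uncond}).

The method comes from the recent paper of Cobollo, Ernst, Menet and Peris \cite{CEMP}, which continues \cite{MP,ACP}. There, the dynamics of an operator is read from a non-linear system that it linearizes. Targets are reached through combinations of deltas, including differences that nearly cancel, and the Lipschitz-free operator serves as a universal model from which conclusions pass to other linearizations. We use this scheme to copy the return sets of a chaotic operator into a symbolic system, whose linearizations have too few periodic vectors.

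A similar question exists for recurrence. Linear combinations of unimodular eigenvectors are $\Delta^*$-recurrent, $\Delta^*$-recurrent vectors are $\IP^*$-recurrent, and the latter are uniformly recurrent. Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez and Peris \cite[Question 6.3]{BGLP} asked whether a uniformly recurrent operator can fail to be $\IP^*$-recurrent. Grivaux and L\'opez-Mart\'inez \cite{GLM} proved that the four sets of vectors have the same closure on Hilbert spaces, and for power-bounded operators on reflexive spaces. (In particular, the recent Hilbert space operators with invariant measures and no eigenvalues, see \cite{Zh}, are not uniformly recurrent.) We show that on $\ell^1$ each of the three inclusions can go from $\{0\}$ to a dense set, even for mixing operators whose powers grow arbitrarily slowly (Theorem~\ref{thm:hierarchy}).

The paper proceeds as follows. Section~\ref{sec:prelim} collects what we need on linearizations and return sets. Section~\ref{sec:chaos} solves the problem of Bonilla and Grosse-Erdmann. In Section~\ref{sec:rec}, which is independent of Section~\ref{sec:chaos}, we build Lipschitz-free operators whose bounded orbits consist of measures, and we deduce the results on recurrence.

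\section{Linearizations, Lipschitz-free operators and return sets}\label{sec:prelim}

All Banach spaces are complex. We write $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $\ee(t)=\exp(2\pi\mathrm{i}t)$, and $\sigma$ for the shift $(\sigma y)_n=y_{n+1}$ on two-sided sequences.

Let $(M,d)$ be a metric space with a base point $0$, and let $\Lip_0(M)$ be the space of complex Lipschitz functions vanishing at $0$. The \emph{Lipschitz-free space} $\free{M}$ is the closed span of the evaluations $\delta_x$ in $\Lip_0(M)^*$; see \cite{We}. One has $\delta_0=0$ and $\|\delta_x-\delta_y\|=d(x,y)$. Every Lipschitz map $j$ from $M$ to a Banach space with $j(0)=0$ extends to a unique operator $\widehat{\jmath}$ on $\free{M}$ with $\widehat{\jmath}\,\delta_x=j(x)$, of norm $\Lip(j)$. In particular, a Lipschitz map $f\colon M\to M$ fixing $0$ induces the \emph{Lipschitz-free operator} $T_f\delta_x=\delta_{f(x)}$.

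Following \cite{CEMP}, an operator $T$ on $X$ is a \emph{linearization} of $f$ if $T\circ j=j\circ f$ for a continuous injection $j\colon M\to X$ with $j(0)=0$ whose range spans a dense subspace. When $j$ is Lipschitz, $\widehat{\jmath}$ has dense range and $T\,\widehat{\jmath}=\widehat{\jmath}\,T_f$. This is the Banach space case of \cite[Theorem 2.6]{CEMP}.

\subsection{Why ultrametric spaces?}

Our metric spaces will consist of sequences, and the distance between two of them will be the largest weight of a position where they differ. Changing infinitely many positions thus costs no more than changing the heaviest one. Such a distance is an ultrametric, so the following result places all our Lipschitz-free operators on $\ell^1$. It is stated in \cite{CD} for real scalars and passes to complexifications.

\begin{theorem}[\cite{CD}]\label{thm:CD}
If $M$ is an infinite separable ultrametric space, then $\free{M}$ is isomorphic to $\ell^1$.
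\end{theorem}

\subsection{A note on Furstenberg families}

A \emph{Furstenberg family} is a collection $\A$ of non-empty subsets of $\N_0$ that is closed under taking supersets. For a continuous map $f$ we put $N_f(x,U)=\{n\in\N_0: f^n(x)\in U\}$. An operator $T$ is \emph{$\A$-hypercyclic} if there is $x$ with $N_T(x,U)\in\A$ for every non-empty open set $U$. A point $x$ is \emph{$\A$-recurrent} for $f$ if $N_f(x,U)\in\A$ for every neighbourhood $U$ of $x$, and an operator is \emph{$\A$-recurrent} if it has a dense set of such points.

A set is \emph{syndetic} if it has bounded gaps. It is $\IP^*$ if, for every sequence in $\N$, it contains a finite sum of distinct terms. It is $\Delta^*$ if, for every increasing sequence $(n_i)$, it contains some $n_j-n_i$ with $i<j$. We have
\[
A\supset q\N\text{ for some }q\ \Longrightarrow\ A\in\Delta^*\ \Longrightarrow\ A\in\IP^*\ \Longrightarrow\ A\text{ is syndetic}.
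\]
The first and last of these families define \emph{regular} and \emph{uniform} recurrence. A set is $\IP^*$ exactly when it belongs to every idempotent ultrafilter on $\N$, so that $\IP^*$ is closed under finite intersections. See \cite{Fu,HS} for these facts.

We also recall that the direct sum of two chaotic operators is chaotic. Indeed, chaotic operators are weakly mixing \cite{BP}, so their sets $\{n:T^nU\cap V\ne\emptyset\}$ contain arbitrarily long intervals. These sets are also syndetic, by the density of periodic points, and hence any two of them intersect.

\section{Return sets do not detect chaos}\label{sec:chaos}

In this section $Z$ stands for either $\ell^1$ or $c_0$.

\subsection{A chaotic operator with forbidden return times}

We start from a chaotic operator having powers close to $-I$. Its eigenvalues are chosen as in the constructions of non-mixing and uniformly rigid operators in \cite{BaG,EG}. When $Z=\ell^1$, the map $j$ below identifies $Z$ with the Lipschitz-free space of a weighted tree. Transitivity is obtained from differences of nearby deltas, in the spirit of the targeting property of \cite{CEMP}.

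\begin{proposition}\label{prop:S}
Let $n_m=3^{m^2}$. There is an invertible chaotic operator $S$ on $Z$ such that $\|S^{n_m}+I\|\to0$.
\end{proposition}

\begin{proof}
We index the unit vectors $u_F$ of $Z$ by the finite sets $F\subset\N$. For $F\neq\emptyset$, let $F^-=F\setminus\{\max F\}$. Define
\[
j(\emptyset)=u_\emptyset,\qquad j(F)=j(F^-)+2^{-\max F}u_F,\qquad \lambda_F=-\ee\Big(\sum_{l\in F}\frac1{n_l}\Big).
\]
The vectors $j(F)$ have norm at most $2$ and form an algebraic basis of the finitely supported vectors. On this subspace we define $S$ by $Sj(F)=\lambda_Fj(F)$. For $n\in\Z$ and $\max F=l$,
\[
S^nu_F=\lambda_F^nu_F+2^l(\lambda_F^n-\lambda_{F^-}^n)\,j(F^-),\qquad |\lambda_F^n-\lambda_{F^-}^n|=|\ee(n/n_l)-1|.
\]
There are $2^{l-1}$ sets with maximum $l$. So, if $D$ is the diagonal operator $Du_F=\lambda_Fu_F$, then
\begin{equation}\label{eq:diag}
\|S^n-D^n\|\le\sum_{l\ge1}4^l\,|\ee(n/n_l)-1|.
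\end{equation}
Taking $n=\pm1$, we see that $S$ extends to an invertible operator on $Z$. For $n=n_m$ the terms with $l\le m$ vanish, while $n_m/n_l\le3^{1-2l}$ for $l>m$. Thus the right-hand side of \eqref{eq:diag} tends to $0$ along $(n_m)$. As $n_m$ is odd, we also have $\|D^{n_m}+I\|\le2\pi\sum_{l>m}3^{1-2l}\to0$. Hence $\|S^{n_m}+I\|\to0$.

Each $\lambda_F$ is a root of unity, so the periodic vectors are dense. To prove transitivity, fix finite sums $x=\sum a_Fj(F)$ and $y=\sum b_Fj(F)$. Put $\zeta=\ee(2/3)$ and $c_F=(b_F-a_F)/(\zeta-1)$. Let $l$ exceed all elements of the sets $F$ involved, and let $r_l=2n_l/3$. Then $\lambda_F^{r_l}=1$, $\lambda_{F\cup\{l\}}^{r_l}=\zeta$ and $\|j(F\cup\{l\})-j(F)\|=2^{-l}$. Therefore, as $l\to\infty$,
\begin{align*}
x_l&:=x+\sum_Fc_F\big(j(F\cup\{l\})-j(F)\big)\longrightarrow x,\\
S^{r_l}x_l&\phantom{:}=x+\sum_Fc_F\big(\zeta j(F\cup\{l\})-j(F)\big)\longrightarrow y.\qedhere
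\end{align*}
\end{proof}

The next lemma turns this property into a restriction that every orbit of $S$ has to obey.

\begin{lemma}\label{lem:gaps}
There exist an infinite set $E\subset\N_0$ with $0\in E$, and non-empty open sets $V_k\subset Z$, $k\ge1$, with the following property. If $x\in Z$, $n\in N_S(x,V_k)$, $n'\in N_S(x,V_l)$ and $(n,k)\ne(n',l)$, then
\begin{equation}\label{eq:gaps}
\dist(|n-n'|,E)>3\max(k,l).
\end{equation}
\end{lemma}

\begin{proof}
We construct balls $V_k$ and integers $0=t_0<t_1<\cdots$ by induction, and we let $E=\{t_i:i\geq0\}$. Assume that $V_1,\dots,V_{k-1}$ and $t_{k-1}$ are known, and put $J=t_{k-1}+3k$.

The two-sided orbit of a hypercyclic vector is linearly independent. Taking a large multiple of such a vector, we get $v_k$ such that the points $\pm S^pv_k$, $|p|\le J$, are at distance greater than $3$ from each other and from $V_1\cup\dots\cup V_{k-1}$. Let $V_k$ be an open ball around $v_k$ on which $\|S^p(v-v_k)\|<1$ for all $|p|\le J$. Then, for $l\le k$, $|p|\le t_{k-1}+3k$ and $\varepsilon=\pm1$,
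\begin{equation}\label{eq:far}
\dist(\varepsilon S^pV_k,V_l)\ge1\quad\text{unless }(\varepsilon,p,l)=(1,0,k).
\end{equation}
Both $S^{n_m}$ and $S^{-n_m}$ tend to $-I$ in norm, so we can choose $t_k>t_{k-1}$ with
\begin{equation}\label{eq:flip}
\|(S^{\pm t_k}+I)S^pv\|<1\qquad(v\in V_1\cup\dots\cup V_k,\ |p|\le3k).
\end{equation}

Now take $x,n,n',k,l$ as in the statement, with $l\le k$. Put $v=S^nx\in V_k$ and $s=n'-n$, so that $S^sv\in V_l$. Suppose that $\big||s|-t_i\big|\le3k$ for some $i\ge0$. If $i<k$, then $|s|\le t_{k-1}+3k$, which contradicts \eqref{eq:far} with $\varepsilon=1$. If $i\ge k$, write $s=\pm t_i+p$ with $|p|\le3k$. By \eqref{eq:flip} at stage $i$ we have $\|S^sv+S^pv\|<1$, which contradicts \eqref{eq:far} with $\varepsilon=-1$.
\end{proof}

\subsection{A Lipschitz-free operator that copies the return sets}

With the set $E$ of Lemma~\ref{lem:gaps}, we define the weights
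\[
\omega_n=2^{-n},\qquad\omega_{-n}=2^{-\dist(n,E)}\qquad(n\ge0).
\]
Let $c_0(\omega)$ be the space of sequences $y=(y_n)_{n\in\Z}$ with $y_n\omega_n\to0$ as $|n|\to\infty$, normed by $\sup_n|y_n|\omega_n$. It is isometric to $c_0$. Consecutive weights differ at most by a factor $2$, so $\sigma$ defines an invertible operator $B$ on $c_0(\omega)$. Weights of this kind, adapted to difference sets, go back to the work on shifts on $c_0$ in \cite{BR,BMPP}; see also \cite{CM}.

Let $M\subset c_0(\omega)$ consist of the sequences with values in $\{0,1\}$. Its distance
\[
d(y,y')=\sup\{\omega_n:y_n\ne y'_n\}
\]
is an ultrametric, and the finitely supported sequences are dense in $M$. By Theorem~\ref{thm:CD}, $\free{M}$ is isomorphic to $\ell^1$. The map $f=B|_M$ is Lipschitz, and $B$ is a linearization of it. Thus the inclusion $M\subset c_0(\omega)$ extends to an operator $\beta\colon\free{M}\to c_0(\omega)$ with dense range such that $\beta T_f=B\beta$.

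\begin{proposition}\label{prop:copy}
Let $T$ be either $T_f$ or $B$. Then $T$ is not chaotic. Moreover, for every $x\in Z$ there is a vector $\mu$ such that each non-empty open set $U$ satisfies
\[
N_T(\mu,U)\supset N_S(x,V_k)\quad\text{for some }k\ge1.
\]
\end{proposition}

\begin{proof}
A non-zero sequence of period $q$ takes some fixed non-zero value in every interval $[-t-q,-t]$, $t\in E$, and there $\omega_n\ge2^{-q}$. As $E$ is infinite, such a sequence is not in $c_0(\omega)$. So $B$ has no non-zero periodic vector, and the periodic vectors of $T_f$ lie in the proper closed subspace $\ker\beta$. Neither operator is chaotic.

Since $N_B(\beta\mu,U)=N_{T_f}(\mu,\beta^{-1}U)$ and $\beta$ has dense range, it is enough to prove the second assertion for $T_f$. Choose a dense sequence in $\free{M}$ of finite sums
\[
\mu_k=\sum_ia_{k,i}\,\delta_{y_{k,i}},\qquad\operatorname{supp}y_{k,i}\subset[-k,k],\qquad\sum_i|a_{k,i}|\le k.
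\]
The last two conditions can be met by inserting zeros in a dense sequence of finite sums. Put $A_k=N_S(x,V_k)$ and
\[
z_{k,i}=\sum_{n\in A_k}\sigma^{-n}y_{k,i},
\]
the sum being taken coordinatewise. Since $0\in E$, the summands have disjoint supports by \eqref{eq:gaps}. The support of $z_{k,i}$ is bounded below, so $z_{k,i}\in M$.

By \eqref{eq:gaps} again, there is at most one $k$ for which $A_k$ meets $[0,3k]$. For all other $k$ we have $d(z_{k,i},0)\le4^{-k}$. Therefore
\[
\mu=\sum_{k\ge1}\sum_ia_{k,i}\,\delta_{z_{k,i}}
\]
converges absolutely in $\free{M}$.

Let $n\in A_k$ and $l\geq1$, and write $m=\max(k,l)$. The sequence $f^n(z_{l,i})$ is made of blocks supported in the intervals $[s-l,s+l]$, where $s=n'-n$ and $n'\in A_l$. Unless $(n',l)=(n,k)$, we have $\dist(|s|,E)>3m$. In that case all the weights on $[s-l,s+l]$ are at most $4^{-m}$, whether $s$ is positive or negative. Hence
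\[
d(f^n(z_{k,i}),y_{k,i})\le4^{-k},\qquad d(f^n(z_{l,i}),0)\le4^{-\max(k,l)}\quad(l\ne k).
\]
It follows that
\[
\|T_f^n\mu-\mu_k\|\le\eta_k:=\sum_{l\ge1}l\,4^{-\max(k,l)}\qquad(n\in A_k).
\]
Finally, $\eta_k\to0$ and every tail of $(\mu_k)$ is dense. So every non-empty open set contains, for some $k$, the closed ball of centre $\mu_k$ and radius $\eta_k$.
\end{proof}

\subsection{When $X$ contains $c_0$ or a complemented copy of $\ell^1$}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $X$ be a separable Banach space containing a copy of $c_0$ or a complemented copy of $\ell^1$. There exist a chaotic operator $T_1$ and a non-chaotic operator $T_2$ on $X$ such that, for every Furstenberg family $\A$,
\[
T_1\text{ is $\A$-hypercyclic}\quad\Longrightarrow\quad T_2\text{ is $\A$-hypercyclic}.
\]
In particular, there is no Furstenberg family $\A$ for which the $\A$-hypercyclic operators on $X$ are exactly the chaotic ones.
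\end{theorem}

\begin{proof}
Copies of $c_0$ in separable spaces are complemented by Sobczyk's theorem. So $X$ has a complemented subspace isomorphic to $Z$, for $Z=\ell^1$ or $Z=c_0$. Hence $X$ is isomorphic to $X\oplus Z$ and has an unconditional Schauder decomposition. Every separable infinite-dimensional complex Banach space with such a decomposition carries a chaotic operator \cite{DFGP}. Let $R$ be one on $X$.

Let $T=T_f$ if $Z=\ell^1$, and $T=B$ if $Z=c_0$. The operators $T_1=R\oplus S$ and $T_2=R\oplus T$ act on spaces isomorphic to $X$. The first is chaotic, being a direct sum of chaotic operators. The second is not, because $T$ is not.

Assume that $(y,x)$ is an $\A$-hypercyclic vector for $T_1$, and let $\mu$ be associated with $x$ by Proposition~\ref{prop:copy}. Given non-empty open sets $W$ and $U$, there is $k$ such that
\[
N_{T_2}\big((y,\mu),W\times U\big)\supset N_R(y,W)\cap N_S(x,V_k)=N_{T_1}\big((y,x),W\times V_k\big)\in\A.
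\]
Thus $(y,\mu)$ is $\A$-hypercyclic for $T_2$.
\end{proof}

The theorem applies to $\ell^1$, $c_0$, $L^1[0,1]$ and $C[0,1]$. In the presence of an unconditional basis it gives a complete answer.

\begin{corollary}\label{cor:uncond}
Let $X$ be an infinite-dimensional Banach space with an unconditional basis. The following are equivalent:
\begin{enumerate}
\item for some Furstenberg family $\A$, the $\A$-hypercyclic operators on $X$ are exactly the chaotic ones;
\item $X$ is reflexive.
\end{enumerate}
\end{corollary}

\begin{proof}
On a separable reflexive space, chaos is equivalent to $\mathcal{AP}_b$-hypercyclicity \cite{CM}. A non-reflexive space with an unconditional basis contains a complemented copy of $\ell^1$ or $c_0$, by James' theorems \cite[Section 3.3]{AK}, and then Theorem~\ref{thm:main} applies.
\end{proof}

\section{The strong forms of recurrence}\label{sec:rec}

Our aim is now to transfer recurrence phenomena from non-linear systems to operators. The difficulty is that a Lipschitz-free space contains many vectors besides measures, and these could be more recurrent than any point. We design a distance for which they all have unbounded orbits.

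Fix a homeomorphism $g$ of a non-empty zero-dimensional Polish space $P$, and a compatible complete ultrametric $d_P$. We write $g_*$ for the map induced on the space $\Prob(P)$ of Borel probability measures, with the topology of weak convergence. Fix also numbers $\rho_n>1$, $n\ge1$, tending to infinity; we may assume that $\rho_n\le n+1$. Let $w_n=\exp\varphi(n)$, where $\varphi$ is concave, increasing and unbounded, $\varphi(0)=0$ and $\varphi(n)\le\log\rho_n$. A piecewise linear function with sufficiently distant nodes will do. Then $w_0=1$ and $w_{m+n}\le w_mw_n$. The letters $M$ and $f$ will have a new meaning in this section.

\subsection{The underlying metric space}

\begin{definition}
Let $\Sigma$ be the set of $u\in\N_0^{\Z}$ with the following property: whenever $1\le u_i\le k$, at most $4k$ of the entries $u_i,\dots,u_{i+8k-1}$ are less than or equal to $k$.
\end{definition}

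This set is closed and $\sigma$-invariant, and it contains the zero sequence $\mathbf 0$. Recall that a sequence is \emph{Toeplitz} if each of its entries is repeated along a two-sided arithmetic progression.

\begin{lemma}\label{lem:Sigma}
Let $u\in\Sigma$ and $L,L'\in\N$.
\begin{enumerate}[(a)]
\item Some Toeplitz sequence $v\in\Sigma$ agrees with $u$ on $[-L,L]$.
\item For every large $n$, some $v\in\Sigma$ agrees with $u$ on $[-L,L]$ and vanishes on both intervals $\pm n+[-L',L']$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an integer $b\ge2L+4L'+3$ with $b\ge u_j$ for $|j|\le L$.

(a) Let $q=16(b+1)$, and repeat the word $u|_{[-L,L]}$ with period $q$. Enumerate $\Z=\{p_1,p_2,\dots\}$. At step $r$, if the position $p_r$ is still empty, write $b+r$ on $p_r+2^rq\Z$, all of which is then empty. This yields a Toeplitz sequence $v$.

Suppose that $1\le v_i\le k$. If $k\le b$, then $i$ lies in a copy of the word and $[i,i+8k)$ meets no other copy. The entries outside the copies exceed $b$, so the condition is inherited from $u$. If $k>b$, the number of entries at most $k$ in $[i,i+8k)$ is bounded by
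\[
(2L+1)\Big(\frac{8k}q+1\Big)+\sum_{r\le k}\Big(\frac{8k}{2^rq}+1\Big)\le\frac{8k(2L+2)}q+(2L+1)+k\le3k.
\]

(b) Let $n>L+L'+8b$, and put $v_j=b+|j|$ at all positions not prescribed in the statement. For $k\le b$ the condition is again inherited from $u$, as the relevant intervals miss the two blocks of zeros. For $k>b$, the whole sequence has at most $b+2k$ entries that do not exceed $k$.
\end{proof}

Let $\Phi=g\times\sigma$ on $P\times\Sigma$. For $a\ge1$, write $(y,u)\sim_a(y',u')$ if
\[
u_j=u'_j\quad\text{and}\quad d_P(g^jy,g^jy')\le1/a\qquad\text{for all }|j|\le9a.
\]
This is an equivalence relation with countably many classes, all of them open. Clearly
\begin{equation}\label{eq:memory}
z\sim_bz'\quad\text{and}\quad|m|+9a\le9b\qquad\Longrightarrow\qquad\Phi^mz\sim_a\Phi^mz'.
\end{equation}
The \emph{letter} of $z=(y,u)$ is $\xi(z)=*$ if $u_0=0$. If $u_0=a\ge1$, it is the pair formed by $a$ and the $\sim_a$-class of $z$. We call $u_0$ the \emph{level} of the letter. The letters form a countable discrete alphabet $\Gamma$, and the itinerary map $\iota(z)=(\xi(\Phi^nz))_{n\in\Z}$ is continuous. We define
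\[
M=\iota(P\times\Sigma)\subset\Gamma^{\Z},\qquad d(x,x')=\sup\{1/w_{|n|}:x_n\ne x'_n\},\qquad f=\sigma|_M.
\]
The base point $0$ is the constant sequence $*$, and $M^*=M\setminus\{0\}$. The space $M$ is separable and ultrametric. Moreover $f\circ\iota=\iota\circ\Phi$, and $\Lip(f^n)\le w_{|n|}$ by submultiplicativity.

\begin{lemma}\label{lem:M}
The set $M$ is closed in $\Gamma^{\Z}$, and $\iota$ maps $P\times(\Sigma\setminus\{\mathbf0\})$ homeomorphically onto $M^*$. There is no non-zero finite $f$-invariant positive measure on $M^*$.
\end{lemma}

\begin{proof}
Suppose that $\iota(y^s,u^s)\to x\ne0$ in $\Gamma^\Z$. Then $u^s$ converges to the sequence $u\in\Sigma$ of the levels of $x$, and $u_i\ne0$ for some $i$. For $k\ge\max(u_i,|i|)$ there is $n\in[i,i+8k)$ with $u_n>k$, and $|n|\le9k$. The $n$-th letter of $\iota(y^s,u^s)$ is eventually constant, so $d_P(y^s,y^{s'})\le1/k$ for large $s,s'$. Hence $y^s$ converges to some $y$, and $x=\iota(y,u)$. This shows that $M$ is closed, and that the restriction of $\iota$ is injective with a continuous inverse.

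If $\lambda$ were an invariant probability on $M^*$, Fatou's lemma would give
\[
\liminf_k\lambda(\{u_0>k\})=\liminf_k\int\frac{\#\{0\le n<8k:u_n>k\}}{8k}\,d\lambda\ge\frac12,
\]
whereas $\lambda(\{u_0>k\})\to0$.
\end{proof}

\subsection{When the orbit of a vector is bounded}

A \emph{cylinder of order $j$} is a non-empty subset of $M$ obtained by prescribing the letters on $[-j,j]$. It is \emph{proper} if it does not contain $0$. For $\mu\in\free{M}$ and a proper cylinder $C$, put $\mu(C)=\langle1_C,\mu\rangle$. Let
\[
\var(\mu)=\sup_j\sum_C|\mu(C)|\in[0,\infty],
\]
where the sum runs over the proper cylinders of order $j$. For fixed $j$, the map $x\mapsto(1_C(x))_C\in\ell^1$ is Lipschitz. Hence $\mu\mapsto(\mu(C))_C$ is a bounded operator into $\ell^1$. In particular, $\mu(C)$ is the sum of the values of $\mu$ on the subcylinders of $C$ of any given order, since this holds for deltas.

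\emph{If $\var(\mu)=0$, then $\mu=0$.} To see this, choose a point $x_C$ in each cylinder of order $j$, taking $0$ in the one that is not proper. The retraction $r_j$ that sends $C$ to $x_C$ is $1$-Lipschitz and tends to the identity. So $\mu=\lim_jT_{r_j}\mu=\lim_j\sum_C\mu(C)\delta_{x_C}$.

\emph{If $\var(\mu)<\infty$, then there is a unique complex Borel measure $\tilde\mu$ on $M^*$ with $\tilde\mu(C)=\mu(C)$ for all proper cylinders.} Indeed, give the remaining cylinder of each order the mass that makes the total zero. We get a consistent family of bounded variation, which is a linear combination of consistent positive families. Kolmogorov's theorem extends it to a measure carried by the closed set $M$, and we restrict this measure to $M^*$. We have $\widetilde{T_f\mu}=f_*\tilde\mu$ and $|\tilde\mu|(M^*)=\var(\mu)$. For open $O\subset M^*$,
\begin{equation}\label{eq:lsc}
|\tilde\mu|(O)=\sup\Big\{\sum_{r=1}^s|\mu(C_r)|: C_1,\dots,C_s\subset O\text{ disjoint cylinders}\Big\}.
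\end{equation}

\begin{proposition}\label{prop:var}
Let $\mu\in\free{M}$ and $K>0$. If $G=\{n\ge0:\|T_f^n\mu\|\le K\}$ has lower density greater than $3/4$, then $\var(\mu)\le16K$.
\end{proposition}

\begin{proof}
Let $h=\sum\varepsilon_C1_C$ be a finite sum over proper cylinders of order $j$, with $|\varepsilon_C|=1$. We have to show that $|\langle h,\mu\rangle|\le16K$. Let $a$ be the largest level in the words defining these cylinders. Take $k\ge j+9a$ so large that $G_k=G\cap[0,8k)$ has at least $6k$ elements. For $x=\iota(y,u)$, put
\[
\nu(x)=\#\{n\in G_k:u_n>k\}.
\]
If $h(x)\ne0$, then $1\le u_i\le k$ for some $|i|\le j$. At least $4k$ indices $n\in[i,i+8k)$ then satisfy $u_n>k$, and so $\nu(x)\ge4k-j-2k\ge k$. For $n\in G_k$, let $h_n(x)=h(x)/\nu(x)$ if $u_n>k$ and $h(x)\ne0$, and $h_n(x)=0$ otherwise. Then $h=\sum_{n\in G_k}h_n$ and $|h_n|\le1/k$.

We claim that $h_n(x)$ depends only on the letter $x_n$. Let $x=\iota(z)$ and $x'=\iota(z')$ have the same $n$-th letter, of level $b$. If $b\le k$, both values are $0$. If $b>k$, then $\Phi^nz\sim_b\Phi^nz'$. So $x$ and $x'$ have the same levels on $[-k,9k]$, and $\nu(x)=\nu(x')$. For $|m|\le j$ we have $|m-n|+9a\le9b$, and \eqref{eq:memory} gives $\Phi^mz\sim_a\Phi^mz'$. If one of $h(x)$, $h(x')$ is non-zero, the common levels on $[-j,j]$ are at most $a$. Hence $x$ and $x'$ agree on $[-j,j]$, and $h(x)=h(x')$. The claim follows.

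Thus $H_n=h_n\circ f^{-n}$ depends only on the letter at position $0$, and $H_n(0)=0$. Points that differ at this position are at distance $1$, so $\Lip(H_n)\le2/k$. We conclude that
\[
|\langle h,\mu\rangle|\le\sum_{n\in G_k}|\langle H_n,T_f^n\mu\rangle|\le8k\cdot\frac2k\cdot K.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:transfer}
Let $\A$ be a Furstenberg family. The operator $T=T_f$ on $\free{M}\simeq\ell^1$ has the following properties.
\begin{enumerate}
\item It is invertible and mixing, and $\|T^{\pm n}\|\le\rho_n$ for $n\ge1$.
\item It has no eigenvalues, and its only invariant Borel probability measure is the point mass at the origin.
\item Suppose that some $y\in P$ has a dense orbit, and that $N_g(y,V)\cap q\N\in\A$ for every neighbourhood $V$ of $y$ and every $q\in\N$. Then $T$ is $\A$-recurrent.
\item Suppose that the members of $\A$ are syndetic and that $T$ has a non-zero $\A$-recurrent vector. Then $g_*$ has an $\A$-recurrent point in $\Prob(P)$.
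\end{enumerate}
\end{theorem}

\begin{proof}
(1) The bound follows from $\Lip(f^{\pm n})\le w_n$. By Lemma~\ref{lem:Sigma}(b) and the continuity of $\iota$, each $x\in M$ is the limit of points $x^{(n)}$ with $f^{\pm n}(x^{(n)})\to0$. This gives the strict targeting property of \cite{CEMP}, and mixing follows as in \cite[Theorem 4.5]{CEMP}. Explicitly, let $\mu,\mu'$ be finite combinations of deltas, and let $\mu_n,\mu_n'$ be obtained by replacing each $x$ by $x^{(n)}$. Then $\mu_n+T^{-n}\mu'_n\to\mu$ and $T^n\mu_n+\mu_n'\to\mu'$.

(2) Let $\tau$ be an invariant probability on $\free{M}$. By Birkhoff's theorem, the set $\{n:\|T^n\mu\|\le K\}$ has a density $d_K(\mu)$ for almost every $\mu$. This density increases with $K\in\N$, and $\int d_K\,d\tau\to1$. So $\var(\mu)<\infty$ almost everywhere, by Proposition~\ref{prop:var}. For each $K$, the formula
\[
\lambda_K=\int_{\{\var\le K\}}|\tilde\mu|\,d\tau(\mu)
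\]
defines a finite $f$-invariant measure on $M^*$; measurability follows from \eqref{eq:lsc}. By Lemma~\ref{lem:M}, $\lambda_K=0$. Hence $\mu=0$ almost everywhere.

Since $\|T^{\pm n}\|\le n+1$, any eigenvalue would be unimodular. The circle through a corresponding eigenvector would carry an invariant probability, which we have just excluded.

(3) The points $\iota(g^my,v)$, with $m\in\Z$ and $v\in\Sigma$ Toeplitz, are dense in $M$ by Lemma~\ref{lem:Sigma}(a). Let $\mu$ be a finite combination of their deltas, involving the sequences $v^1,\dots,v^s$, and let $U$ be a neighbourhood of $\mu$. By continuity there are a neighbourhood $V$ of $y$ and an integer $L$ such that $T^n\mu\in U$ whenever $g^ny\in V$ and each $\sigma^nv^r$ agrees with $v^r$ on $[-L,L]$. The last condition holds for all multiples $n$ of a suitable $q$. Thus $N_T(\mu,U)\supset N_g(y,V)\cap q\N$.

(4) Let $\mu\ne0$ be $\A$-recurrent. It returns to a ball with bounded gaps, so its orbit is bounded. By Proposition~\ref{prop:var} we may normalize $\mu$ so that $|\tilde\mu|$ is a probability. Let $\pi\colon M^*\to P$ be the continuous projection provided by Lemma~\ref{lem:M}, and put $\lambda=\pi_*|\tilde\mu|$.

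Suppose that $T^{n_s}\mu\to\mu$ for some integers $n_s\ge0$. By \eqref{eq:lsc},
\[
\liminf_s\,(f^{n_s}_*|\tilde\mu|)(O)=\liminf_s\,|f^{n_s}_*\tilde\mu|(O)\ge|\tilde\mu|(O)
\]
for every open $O\subset M^*$. By the portmanteau theorem, $f_*^{n_s}|\tilde\mu|\to|\tilde\mu|$ weakly, and so $g_*^{n_s}\lambda\to\lambda$. Consequently, for each neighbourhood $\mathcal V$ of $\lambda$ there is a neighbourhood $U$ of $\mu$ with $N_T(\mu,U)\subset N_{g_*}(\lambda,\mathcal V)$. Hence $\lambda$ is $\A$-recurrent.
\end{proof}

\subsection{When $P$ is a null subset of a minimal system}

It remains to choose $P$. Invariant measures are fixed points of $g_*$, so they must be removed. We do it by passing to a residual null set, a device used by B.~Weiss in an example recorded in \cite[Section 1.1]{GMM}.

We first use Chacon's subshift $(Y,g)$. It is minimal, and it has a unique invariant probability $m$, which is non-atomic and weakly mixing. Thus $g$ is topologically weakly mixing and all its powers are minimal. Moreover, every ergodic invariant probability for $g\times g$ is either $m\times m$ or carried by the graph of a power of $g$ \cite{dJRS}.

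\begin{proposition}\label{prop:chacon}
Let $P\subset Y$ be an invariant dense $G_\delta$ set with $m(P)=0$. Then no point of $\Prob(P)$ is $\IP^*$-recurrent for $g_*$.
\end{proposition}

\begin{proof}
Assume that $\lambda$ is such a point. It is then $\IP^*$-recurrent in the compact space $\Prob(Y)$, so its orbit closure $\Omega$ is minimal. We first show that $\lambda$ is purely atomic.

Let $\tau$ be an ergodic probability on $\Omega$. The continuous part $\theta^c$ of $\theta\in\Omega$ depends on $\theta$ in a Borel and equivariant way, so its mass is almost everywhere a constant $c$. By unique ergodicity, $\int\theta^c\,d\tau=cm$. The invariant measure $\int\theta^c\times\theta^c\,d\tau$ vanishes on the graphs of the powers of $g$, and hence equals $c^2\,m\times m$. For real $\phi\in C(Y)$, the function $\theta\mapsto\int\phi\,d\theta^c$ therefore has variance zero. So $\theta^c=cm$ almost everywhere.

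Fix one such $\theta$, with atoms $y_i$ of masses $a_i$. By minimality, $g_*^{n_s}\theta\to\lambda$ for some sequence $(n_s)$, and we may assume that $g^{n_s}y_i\to y_i'$ for all $i$. Then $\lambda$ is the sum of $cm$ and of the masses $a_i$ placed at the points $y'_i$. Since $\lambda(P)=1$ and $m(P)=0$, we get $c=0$.

Let $y$ be an atom of $\lambda$. Given a ball $W$ around $y$ and a non-empty open set $V$, the set $N_g(y,W)$ is syndetic, while $\{n:g^nV\cap W\ne\emptyset\}$ contains arbitrarily long intervals. So these two sets meet. By Baire's theorem there is $y'\ne y$ such that $g^ny$ and $g^ny'$ come arbitrarily close for $n\geq1$.

For $p\in\beta\N$, let $e_p$ be the pointwise limit of $g^n$ along $p$. The ultrafilters with $e_p(y)=e_p(y')$ form a non-empty closed left ideal. By minimality, those among them with $e_p(y')=y'$ form a non-empty closed subsemigroup, which contains an idempotent $p$. Then $e_p\circ e_p=e_p$ and $e_p(y)\ne y$, so $y\notin e_p(Y)$. On the other hand, $\IP^*$-recurrence means that $g_*^n\lambda\to\lambda$ along $p$. As $\lambda$ is purely atomic, this limit has its atoms in $e_p(Y)$, a contradiction.
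\end{proof}

Next, let $\T=\mathbb R/\Z$, let $\alpha$ be irrational, and consider $g(s,t)=(s+\alpha,\,t+2s+\alpha)$ on $\T^2$. This map is minimal and distal, so all its points are $\IP^*$-recurrent \cite[Theorem 9.11]{Fu}.

\begin{proposition}\label{prop:skew}
Let $Q\subset\T$ be a dense $G_\delta$ set of Lebesgue measure zero, and let $P=\bigcap_{n\in\Z}g^n(Q\times Q)$. Then no point of $\Prob(P)$ is $\Delta^*$-recurrent for $g_*$.
\end{proposition}

\begin{proof}
Assume that $\lambda$ is such a point, and fix $k\in\Z\setminus\{0\}$. For $l\in\Z$ put $\phi_l(s,t)=\ee(ls+kt)$. Since $g^n(s,t)=(s+n\alpha,\,t+2ns+n^2\alpha)$, we have
\[
c_l(n):=\int\phi_l\circ g^n\,d\lambda=\ee(ln\alpha+kn^2\alpha)\int\phi_l\,\ee(2kns)\,d\lambda.
\]
By Weyl's theorem there is an increasing sequence $(n_j)$ with $n_j\alpha\to0$ and $kn_j^2\alpha\to1/4$ in $\T$. Passing to a subsequence, $\ee(2kn_js)$ converges weakly in $L^2(\lambda)$ to a bounded function $\chi(s)$. Then
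\[
\lim_i\lim_jc_l(n_j-n_i)=-\int\phi_l\,|\chi|^2\,d\lambda,
\]
and the same holds along any subsequence.

For $\varepsilon>0$ the set $\{n:|c_l(n)-c_l(0)|<\varepsilon\}$ is $\Delta^*$. By Ramsey's theorem, it contains all the positive differences of some subsequence of $(n_j)$. So the iterated limit equals $c_l(0)$, that is,
\[
\int\ee(ls)\,\ee(kt)\,(1+|\chi(s)|^2)\,d\lambda=0\qquad(l\in\Z).
\]
Approximating $1/(1+|\chi|^2)$ in $L^2(\lambda)$ by trigonometric polynomials in $s$, we obtain $\int\ee(kt)\,d\lambda=0$. As $k\ne0$ was arbitrary, the second marginal of $\lambda$ is Lebesgue measure. This is impossible, because that marginal is carried by $Q$.
\end{proof}

\begin{theorem}\label{thm:hierarchy}
Let $\rho_n>1$ tend to infinity. There exist invertible mixing Lipschitz-free operators $R_1,R_2,R_3$, on spaces isomorphic to $\ell^1$, with $\|R_i^{\pm n}\|\le\rho_n$ and without non-trivial invariant probability measures, such that:
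\begin{enumerate}
\item $R_1$ is uniformly recurrent and has no non-zero $\IP^*$-recurrent vector;
\item $R_2$ is $\IP^*$-recurrent and has no non-zero $\Delta^*$-recurrent vector;
\item $R_3$ is regularly recurrent, hence $\Delta^*$-recurrent, and has no eigenvalues.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:transfer} three times. For $R_1$, take $P$ as in Proposition~\ref{prop:chacon}; it is obtained by intersecting the iterates of a dense $G_\delta$ null set. The sets $N_g(y,V)\cap q\N$ are syndetic because $g^q$ is minimal. For $R_2$, take $P$ as in Proposition~\ref{prop:skew}. It is a dense $G_\delta$ set, and it is zero-dimensional because $Q$ has empty interior. The sets $N_g(y,V)\cap q\N$ are intersections of two $\IP^*$ sets. In both cases every orbit is dense, so part (3) of Theorem~\ref{thm:transfer} gives the recurrence, and part (4) excludes the stronger notion. For $R_3$, let $P$ be a single point and use parts (2) and (3).
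\end{proof}

\begin{remark}
The condition $\rho_n\to\infty$ cannot be dropped in (1) or (2). Suppose that $\|T^n\|\le K$ for all $n\ge0$ and that $x$ is uniformly recurrent. Then the orbit of $x$ is totally bounded. Also $\|v\|\le K\|T^nv\|$ for every recurrent vector $v$, so that $\|T^{n_j-n_i}x-x\|\le K\|T^{n_j}x-T^{n_i}x\|$. Hence $x$ is $\Delta^*$-recurrent.
\end{remark}

\section{Conclusions}

On reflexive spaces, weak compactness allows one to recover periodic vectors from return sets. We have seen that on $\ell^1$ and $c_0$ no condition on the return sets of a hypercyclic vector can replace it (Theorem~\ref{thm:main}). The operator $R_3$ rules out another natural substitute. An operator has \emph{dense small periodic sets} if every non-empty open set contains a non-empty closed set invariant under some power. For hypercyclic adjoint operators this implies chaos \cite{CM}. The operator $R_3$ has this property, being regularly recurrent, and it is mixing, but it has no non-zero periodic vector.

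Theorem~\ref{thm:main} and the result of \cite{CM} do not cover the non-reflexive spaces that contain neither $c_0$ nor a complemented copy of $\ell^1$. The James space is the first case to consider.

\begin{problem}
For which separable Banach spaces $X$ is there a Furstenberg family $\A$ such that the $\A$-hypercyclic operators on $X$ are exactly the chaotic ones?
\end{problem}

\section*{AI Disclosure Statement}
This paper was written by an AI system. Its proofs have not been refereed.

\begin{thebibliography}{99}

\bibitem{ACP} A. Abbar, C. Coine and C. Petitjean, \emph{On the dynamics of Lipschitz operators}, Integral Equations Operator Theory 93 (2021).

\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach Space Theory}, Springer, 2006.

\bibitem{BaG} C. Badea and S. Grivaux, \emph{Unimodular eigenvalues, uniformly distributed sequences and linear dynamics}, Adv. Math. 211 (2007), 766--793.

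\bibitem{BR} F. Bayart and I. Z. Ruzsa, \emph{Difference sets and frequently hypercyclic weighted shifts}, Ergodic Theory Dynam. Systems 35 (2015), 691--709.

\bibitem{BMPP} J. B\`es, Q. Menet, A. Peris and Y. Puig, \emph{Recurrence properties of hypercyclic operators}, Math. Ann. 366 (2016), 545--572.

\bibitem{BP} J. B\`es and A. Peris, \emph{Hereditarily hypercyclic operators}, J. Funct. Anal. 167 (1999), 94--112.

\bibitem{BGE} A. Bonilla and K.-G. Grosse-Erdmann, \emph{Upper frequent hypercyclicity and related notions}, Rev. Mat. Complut. 31 (2018), 673--711.

\bibitem{BGLP} A. Bonilla, K.-G. Grosse-Erdmann, A. L\'opez-Mart\'inez and A. Peris, \emph{Frequently recurrent operators}, J. Funct. Anal. 283 (2022), 109713.

\bibitem{CM} R. Cardeccia and S. Muro, \emph{Arithmetic progressions and chaos in linear dynamics}, Integral Equations Operator Theory 94 (2022).

\bibitem{CEMP} C. Cobollo, R. Ernst, Q. Menet and A. Peris, \emph{Hypercyclicity and Lipschitz-free operators}, arXiv:2609.17874.

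\bibitem{CD} M. C\'uth and M. Doucha, \emph{Lipschitz-free spaces over ultrametric spaces}, Mediterr. J. Math. 13 (2016), 1893--1906.

\bibitem{DFGP} M. De la Rosa, L. Frerick, S. Grivaux and A. Peris, \emph{Frequent hypercyclicity, chaos, and unconditional Schauder decompositions}, Israel J. Math. 190 (2012), 389--399.

\bibitem{dJRS} A. del Junco, M. Rahe and L. Swanson, \emph{Chacon's automorphism has minimal self joinings}, J. Analyse Math. 37 (1980), 276--284.

\bibitem{EG} T. Eisner and S. Grivaux, \emph{Hilbertian Jamison sequences and rigid dynamical systems}, J. Funct. Anal. 261 (2011), 2013--2052.

\bibitem{Fu} H. Furstenberg, \emph{Recurrence in Ergodic Theory and Combinatorial Number Theory}, Princeton University Press, 1981.

\bibitem{GLM} S. Grivaux and A. L\'opez-Mart\'inez, \emph{Recurrence properties for linear dynamical systems: an approach via invariant measures}, J. Math. Pures Appl. 169 (2023), 155--188.

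\bibitem{GMM} S. Grivaux, \'E. Matheron and Q. Menet, \emph{Linear dynamical systems on Hilbert spaces: typical properties and explicit examples}, Mem. Amer. Math. Soc. 269 (2021).

\bibitem{HS} N. Hindman and D. Strauss, \emph{Algebra in the Stone--\v{C}ech Compactification}, 2nd ed., De Gruyter, 2012.

\bibitem{Me} Q. Menet, \emph{Linear chaos and frequent hypercyclicity}, Trans. Amer. Math. Soc. 369 (2017), 4977--4994.

\bibitem{MP} M. Murillo-Arcila and A. Peris, \emph{Chaotic behaviour on invariant sets of linear operators}, Integral Equations Operator Theory 81 (2015), 483--497.

\bibitem{We} N. Weaver, \emph{Lipschitz Algebras}, 2nd ed., World Scientific, 2018.

\bibitem{Zh} G. Zhao, \emph{Stochastic operator algebras: intrinsic cumulant geometry}, arXiv:2606.29292.

\end{thebibliography}

\end{document}
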